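\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\LL}{\mathcal{L}}

\begin{document}

\title{\textbf{Travelling waves for $p$-Laplacian diffusion in tubes:\\ a proof by subadditivity}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $D\subset\RR^N$ be a smooth bounded domain and let $p>2$. Audrito and V\'azquez showed that compactly supported solutions of $\partial_tu=\Delta_pu$ in the tube $D\times\RR$, with zero boundary values, spread like a travelling wave in logarithmic time. We give a short proof based on comparison and scaling. The position of the front issuing from a step datum is subadditive in time, its asymptotic slope is the wave speed, and the wave is a monotone limit. In a separate section we prove the smoothness of the free boundary, which is part of their theorem but was left to general regularity theory.
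\end{abstract}

\section{Introduction}
This paper concerns the behaviour, as $t\to\infty$, of nonnegative solutions to
\begin{equation}\label{eq:u}
\begin{cases}
\partial_tu=\Delta_pu:=\nabla\cdot(|\nabla u|^{p-2}\nabla u)&\text{in }\Omega\times(0,\infty),\\
u=0&\text{on }\partial\Omega\times(0,\infty),\\
u(\cdot,0)=f&\text{in }\Omega.
\end{cases}
\end{equation}
Here $p>2$, $\Omega=D\times\RR$, and $D\subset\RR^N$ is a smooth bounded domain. We write $x=(z,y)\in D\times\RR$ and
\[
n=N+1,\qquad \alpha=\frac1{p-2},\qquad m=1+\alpha=\frac{p-1}{p-2}.
\]

\paragraph{Earlier work on tubes.} Waves in logarithmic time were found by V\'azquez \cite{V07} for the Porous Medium Equation. For that equation Gilding and Goncerzewicz \cite{GG} computed the speed from an invariance principle, and Audrito, G\'arriz and Quir\'os \cite{AGQ} proved convergence in relative error. The $p$-Laplacian theorem is due to Audrito and V\'azquez \cite[Theorem 3.1]{AV}. Their proof combines a phase-plane analysis, boundary value problems in truncated tubes, the sliding method, a shooting argument for the speed, and a study of how the speed depends on $D$.

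\paragraph{The method.} None of these steps is needed here. We follow a single solution, whose datum is the stationary profile cut off at $y=0$. By comparison, the position $s(\tau)$ of its front at logarithmic time $\tau$ is subadditive, so $s(\tau)\ge c_*\tau$ with $c_*=\lim s(\tau)/\tau$. The front cannot advance unless the solution has a definite size near it, and halving a datum costs only a bounded delay. These two facts give $s(\tau)\le c_*\tau+C$, and the wave follows by monotone convergence.

The use of a step datum to define a speed is classical, see Weinberger \cite{W}, and passing from an upper limit to a fixed point is a familiar device of weak KAM theory. The change of variables, the comparison with a slowed-down wave in a half-tube, and the use of a time delay for uniqueness are adapted from \cite{V07,AV}. No result of those papers is used.

\paragraph{Free boundaries.} The theorem in \cite{AV} also asserts that the free boundary is smooth, and refers for this to standard regularity theory. We know of no published result that applies, since reflection gives monotonicity in one direction only and the data may be degenerate. We therefore include a proof. Its outline is the one developed for porous media in \cite{CVW,CW,DH,Koch}. The closest result is that of Liu, Wang and Zhou \cite{LWZ}, who prove smoothness for the Porous Medium Equation under a local cone condition. Here the cone has to be produced as well.

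\paragraph{Structure of the paper.} Section \ref{sec:pre} lists known facts and Section \ref{sec:main} states the theorem. Sections \ref{sec:two}--\ref{sec:long} prove all of it except the regularity of the free boundary, which occupies Section \ref{sec:reg}. Section \ref{sec:com} contains final comments.

\section{Preliminaries}\label{sec:pre}
\paragraph{Weak solutions.} Data are nonnegative and bounded. Solutions are bounded weak solutions, continuous in $t\ge0$ with values in $L^1_{loc}$. We use the following standard facts.

\emph{(F1) Comparison.} Problem \eqref{eq:u} has a unique solution, denoted by $U_tf$. Sub- and supersolutions ordered on the parabolic boundary are ordered inside. For bounded domains see \cite{DB}. In a tube or half-tube one tests with $(u_1-u_2)_+\zeta(y/l)^2$, where $\zeta$ is a cut-off. The error is at most $Cl^{-2}\iint_{|y|<2l}(|\nabla u_1|+|\nabla u_2|)^{p-2}$, which is $O(1/l)$ for bounded solutions and Lipschitz barriers. Since constants can be added to solutions of the equation, $U_t$ is a contraction in $L^\infty$.

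\emph{(F2) Regularity.} For $t_0>0$, the functions $u=U_tf$ and $\nabla u$ are bounded and H\"older continuous in $\overline\Omega\times[t_0,\infty)$, with norms depending only on $p,D,t_0,\|f\|_\infty$, see \cite{DB,Li93}. By compactness and uniqueness, if $f_j\to f$ monotonically and boundedly, then $U_tf_j\to U_tf$ locally uniformly for $t>0$.

\emph{(F3) The stationary profile.} The problem $-\Delta_p\Phi=\alpha\Phi$ in $D$, $\Phi=0$ on $\partial D$, has a unique nontrivial nonnegative solution \cite{DS}. It satisfies $\Phi\in C^1(\overline D)$ and $\Phi\ge c\,\mathrm{dist}(\cdot,\partial D)$ for some $c>0$, see \cite{Li88,V84}.

\paragraph{Two a priori estimates.} By uniqueness, for $\lambda>0$,
\begin{equation}\label{eq:scale}
U_t(\lambda f)=\lambda U_{\lambda^{p-2}t}f,\qquad\text{and so}\qquad t^\alpha U_tf=U_1(t^\alpha f).
\end{equation}
Comparison and contraction now give the estimate of B\'enilan and Crandall \cite{BC},
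\begin{equation}\label{eq:BC}
0\le\partial_t(t^\alpha U_tf)\le\alpha t^{\alpha-1}\|f\|_\infty .
\end{equation}
In particular, positivity sets grow with time. Moreover $U_t(K\Phi)=(t+K^{2-p})^{-\alpha}\Phi$ for $K>0$. Approximating $f$ by $\min\{f,K\Phi\}$, we obtain the universal bound
\begin{equation}\label{eq:univ}
t^\alpha U_tf\le\Phi .
\end{equation}

\section{Transformed problem and main result}\label{sec:main}
\paragraph{The rescaled flow.} The function
\[
v(\cdot,\tau)=V_\tau f:=(1+t)^\alpha U_tf,\qquad \tau=\ln(1+t),
\]
is the solution of
\begin{equation}\label{eq:v}
\partial_\tau v=\Delta_pv+\alpha v\ \text{ in }\Omega,\qquad v=0\ \text{ on }\partial\Omega,
\end{equation}
with datum $f$. The semigroup $V_\tau$ preserves order, commutes with translations in $y$, and fixes $\Phi$. A \emph{finite wave} of speed $c$ is a solution $\varphi(z,y-c\tau)$ of \eqref{eq:v} whose profile $\varphi(z,\xi)$ is bounded, nonnegative, nontrivial, and zero for large $\xi$.

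\begin{thm}\label{thm:main}
There is exactly one number $c_*=c_*(p,D)$ for which a finite wave exists, and $c_*>0$. There is a finite wave whose profile is continuous, non-increasing in $\xi$, and satisfies
\[
\lim_{\xi\to-\infty}\varphi(z,\xi)=\Phi(z),\qquad \lim_{\xi\to+\infty}\varphi(z,\xi)=0 .
\]
It is unique up to shifts in the following sense: for any two finite profiles there are $l_1,l_2\in\RR$ with
\begin{equation}\label{eq:uniq}
\varphi_1(z,\xi+l_2)\le\varphi_2(z,\xi)\le\varphi_1(z,\xi+l_1)\quad\text{in }\Omega .
\end{equation}
Furthermore, let $f\ge0$ be bounded and nontrivial, with bounded support, and let $v=V_\tau f$.

(i) If $0<c<c_*$, then
\[
\lim_{\tau\to\infty}\ \sup_{z\in D,\ |y|\le c\tau}\Big|\frac{v(z,y,\tau)}{\Phi(z)}-1\Big|=0 .
\]

(ii) There is $C$ such that $v(z,y,\tau)=0$ for $|y|\ge c_*\tau+C$, $\tau\ge1$. Hence, if $c>c_*$, then $v=0$ in $D\times\{|y|\ge c\tau\}$ for all large $\tau$.

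(iii) There is $T>0$ such that, for $\tau>T$, the free boundary consists of the disjoint graphs of
\[
S_v^+(z,\tau)=\inf\{y>0:v(z,y,\tau)=0\},\quad S_v^-(z,\tau)=\sup\{y<0:v(z,y,\tau)=0\}.
\]
These functions belong to $C^\infty(D\times(T,\infty))$, and $S_v^\pm(z,\tau)/\tau\to\pm c_*$ uniformly in $z\in D$.
\end{thm}

This contains \cite[Theorem 3.1]{AV}, with slightly stronger forms of (i) and (ii). The notion of uniqueness is that of \cite[Lemma 5.5]{AV}, and Section \ref{sec:com} shows that the restriction to finite waves is necessary. The normalization $t^\alpha u$, $\tau=\ln t$, also used in \cite{AV}, is covered by taking $u(\cdot,1)$ as datum.

\section{Two preliminary results}\label{sec:two}
\paragraph{I. A small solution has a slow front.}
\begin{lem}\label{lem:slow}
Suppose that $f=0$ for $y>a$, and that $U_tf\le K$ on $D\times\{a\}$ for $0<t\le t_1$. Then $U_tf=0$ for $y\ge a+2\ell$ and $t\le t_1$, where $\ell=(m^{p-1}K^{p-2}t_1)^{1/p}$.
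\end{lem}
\paragraph{Proof.} Let $b=\ell/t_1$. The plane wave $b^\alpha\big[(a+\ell+bt-y)_+/m\big]^m$ solves $\partial_tu=\Delta_pu$ and is at least $K$ on $y=a$. Compare in $D\times(a,\infty)$. $\Box$

\paragraph{II. Convergence in bounded parts of the tube.}
\begin{lem}\label{lem:conv}
If $f$ is nontrivial and $l>0$, then $V_\tau f/\Phi\to1$ uniformly in $D\times[-l,l]$ as $\tau\to\infty$.
\end{lem}
\paragraph{Proof.} By \eqref{eq:BC} and \eqref{eq:univ}, $t^\alpha U_tf$ increases to a nontrivial limit $\Psi\le\Phi$. If $\Psi(x)>0$, comparison with a small Barenblatt solution centred at $x$ shows that $\Psi>0$ in every ball $B_r(x)\subset\Omega$. As $\Omega$ is connected, $\Psi>0$ everywhere.

Let $0\le g\in C_c(\Omega)$. The open sets $\{U_tf>0\}$ increase to $\Omega$, so $U_{t_0}f\ge\lambda g$ for some $t_0,\lambda>0$. For large $t$, \eqref{eq:scale} gives
\[
\Psi\ge t^\alpha U_{t_0+t}f\ge U_1(t^\alpha\lambda g)\ge U_1g .
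\]
Letting $g\uparrow K\Phi$ yields $\Psi\ge(1+K^{2-p})^{-\alpha}\Phi$ for every $K$. Hence $\Psi=\Phi$.

Finally, $t^\alpha U_tf=U_{1/2}\big(U_{1/2}(t^\alpha f)\big)$, and $U_{1/2}(t^\alpha f)\le2^\alpha\Phi$. By (F2), the convergence holds in $C^1(\overline D\times[-l,l])$. All these functions vanish on $\partial\Omega$, so (F3) turns this into convergence of the quotient. $\Box$

\section{Existence and uniqueness of the finite wave}\label{sec:wave}
Set $\chi_a=\Phi\,\mathbf 1_{\{y<a\}}$, $\chi=\chi_0$, and $k=(p-2)\ln2$.

\begin{lem}\label{lem:exist}
There is a finite wave with speed $c_*>0$ whose profile is continuous and non-increasing in $\xi$.
\end{lem}
\paragraph{Proof.} \emph{Step 1: The speed.} By comparison, $V_\tau\chi$ is at most $\Phi$ and is non-increasing in $y$. Let
\[
s(\tau)=\inf\{a:V_\tau\chi\le\chi_a\}
\]
be the right end of its support. It is finite by Lemma \ref{lem:slow}, and it is nonnegative and non-decreasing by \eqref{eq:BC}. Since $V_{\tau+\sigma}\chi\le V_\sigma\chi_{s(\tau)}\le\chi_{s(\tau)+s(\sigma)}$, the function $s$ is subadditive. By Fekete's lemma,
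\begin{equation}\label{eq:fek}
c_*:=\lim_{\tau\to\infty}\frac{s(\tau)}\tau\ \text{ exists},\qquad s(\tau)\ge c_*\tau .
\end{equation}

\emph{Step 2: Halving the datum costs a bounded delay.} We claim that
\begin{equation}\label{eq:delay}
V_\tau\chi\ge\tfrac12\chi_a\quad\Longrightarrow\quad a\le c_*(\tau+k).
\end{equation}
By \eqref{eq:scale}, $V_{k+\sigma}(\chi/2)=e^{\alpha\sigma}U_{e^\sigma-e^{-k}}\chi$. This is positive wherever $V_\sigma\chi=e^{\alpha\sigma}U_{e^\sigma-1}\chi$ is. The hypothesis of \eqref{eq:delay} therefore gives $s(\tau+k+\sigma)\ge a+s(\sigma)$ for all $\sigma>0$. Iterating, $s(j(\tau+k)+1)\ge ja$, and the claim follows as $j\to\infty$.

By Lemma \ref{lem:conv} and monotonicity in $y$, the hypothesis holds with $a=1$ for large $\tau$. Thus $c_*>0$.

\emph{Step 3: The front stays near $c_*\tau$.} Call an integer $j\ge1$ \emph{good} if $s(j+1)-s(j)\ge c_*/2$. By \eqref{eq:fek} there are infinitely many good integers. Apply Lemma \ref{lem:slow} to the datum $V_j\chi$, with $a=s(j)$ and $t_1=e-1$. It gives $\delta>0$ such that, for every good $j$,
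\[
V_{\tau_j}\chi(z_j,s(j))\ge2\delta\quad\text{for some }z_j\in D,\ \tau_j\in[j,j+1].
\]
By (F2) the functions $V_\tau\chi$, $\tau\ge1$, are uniformly Lipschitz. So $V_{\tau_j}\chi\ge\delta$ in a ball of fixed radius centred at $(z_j,s(j))$. After translation by $-s(j)$ in $y$, this ball contains one of finitely many fixed balls $B\subset\Omega$. Apply Lemma \ref{lem:conv} to the finitely many data $\delta\mathbf 1_B$ and use monotonicity in $y$. We obtain $\tau_0$ such that
\begin{equation}\label{eq:good}
V_{j+\tau_0}\chi\ge\tfrac12\chi_{s(j)}\quad\text{for every good }j .
\end{equation}
If $j$ is good, \eqref{eq:delay} gives $s(j+1)\le s(j)+s(1)\le c_*(j+\tau_0+k)+s(1)$. If $j$ is not good, then $s(j+1)-c_*(j+1)\le s(j)-c_*j$. By induction $s(j)-c_*j$ is bounded. Hence, for some $b$,
\begin{equation}\label{eq:upper}
s(\tau)\le c_*\tau+b\quad\text{for all }\tau\ge0 .
\end{equation}

\emph{Step 4: The wave.} Let $W_\tau f(z,\xi)=V_\tau f(z,\xi+c_*\tau)$ be the semigroup in the moving frame, and set
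\[
g_\sigma=\sup_{\tau\ge\sigma}W_\tau\chi,\qquad g=\lim_{\sigma\to\infty}g_\sigma .
\]
By \eqref{eq:fek}, \eqref{eq:good} and \eqref{eq:upper}, $\frac12\chi_{-c_*\tau_0}\le g\le\chi_b$. Comparison gives $W_\tau g_\sigma\ge g_{\sigma+\tau}$, and letting $\sigma\to\infty$ we get $W_\tau g\ge g$. So $W_\tau g$ is non-decreasing in $\tau$, while $W_\tau g\le W_\tau\chi_b\le\chi_{2b}$. By (F2), its limit $\varphi$ satisfies $W_\tau\varphi=\varphi$ for all $\tau$, and is continuous. Moreover $g\le\varphi\le\chi_{2b}$, and each operation above preserves monotonicity in $\xi$. $\Box$

\begin{lem}\label{lem:unique}
Every finite wave has speed $c_*$ and satisfies $\varphi(\cdot,\xi)/\Phi\to1$ uniformly in $D$ as $\xi\to-\infty$. Any two finite profiles satisfy \eqref{eq:uniq}.
\end{lem}
\paragraph{Proof.} Let $\varphi$ be a finite profile with speed $c$. Letting $t\to\infty$ in \eqref{eq:univ} gives $\varphi\le\Phi$. By Lemma \ref{lem:conv}, $\varphi(\cdot,-c\tau)/\Phi\to1$ uniformly, and $V_\tau\varphi\to\Phi$ pointwise. As $\varphi$ is finite, $c>0$, and the limit at $-\infty$ follows.

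Thus two finite profiles, with speeds $c_1$ and $c_2$, satisfy $\varphi_2\ge\frac12\varphi_1(\cdot,\cdot+l)$ for some $l$. Apply $U_t$ to both sides, use \eqref{eq:scale}, and put $\xi=y-c_2\ln(1+t)$:
\[
\varphi_2(z,\xi)\ge\Big(\frac{1+t}{e^k+t}\Big)^{\alpha}\varphi_1\big(z,\ \xi+l+c_1k+c_2\ln(1+t)-c_1\ln(e^k+t)\big).
\]
If $c_1>c_2$, letting $t\to\infty$ gives $\varphi_2\ge\Phi$, which is false. By symmetry $c_1=c_2$. The same limit now gives $\varphi_2(z,\xi)\ge\varphi_1(z,\xi+l+c_1k)$. Exchanging the profiles completes \eqref{eq:uniq}. $\Box$

\section{Long time behaviour of general solutions}\label{sec:long}
\paragraph{Proof of Theorem \ref{thm:main}.} The assertions on waves are Lemmas \ref{lem:exist} and \ref{lem:unique}. Let $f=0$ for $|y|>R$. By symmetry it suffices to consider $y\ge0$.

\emph{Step 1: Part (i).} Shift the profile so that $\varphi=0$ for $\xi\ge0$. Take $\theta\in(0,1)$ with $\theta^{p-2}c_*>c$. By Lemma \ref{lem:conv}, there is $\tau_1$ such that $v\ge\theta\Phi$ on $y=0$ for $\tau\ge\tau_1$. The function
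\[
\underline v=\theta\,\varphi\big(z,y-\theta^{p-2}c_*(\tau-\tau_1)\big)
\]
satisfies $\partial_\tau\underline v-\Delta_p\underline v=\theta^{p-2}\alpha\underline v\le\alpha\underline v$. It is at most $\theta\Phi$, and it vanishes in $y\ge0$ at time $\tau_1$. So $v\ge\underline v$ for $y\ge0$, $\tau\ge\tau_1$. By Lemma \ref{lem:unique}, $\underline v/\Phi\to\theta$ uniformly in $D\times[0,c\tau]$. Since $\theta$ may be taken arbitrarily close to $1$, and $v\le(1-e^{-\tau})^{-\alpha}\Phi$ by \eqref{eq:univ}, (i) follows.

\emph{Step 2: Part (ii).} By \eqref{eq:univ} and Lemma \ref{lem:slow}, $U_1f\le\chi_a$ for some $a$. Hence $U_{1+t}f\le U_t\chi_a$, which by \eqref{eq:upper} vanishes for $y\ge a+b+c_*\ln(1+t)$.

\emph{Step 3: Part (iii).} We use Aleksandrov's reflection. For $a\ge R$, comparison in $y>a$ gives $v(z,y,\tau)\le v(z,2a-y,\tau)$. So $v$ is non-increasing in $y\ge R$. By Lemma \ref{lem:conv} there is $T$ such that $v>0$ in $D\times[-R-1,R+1]$ for $\tau>T$. For these times
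\[
\{v>0\}=\{S_v^-<y<S_v^+\},\qquad \pm S_v^\pm>R .
\]
Parts (i) and (ii) give $S_v^\pm/\tau\to\pm c_*$ uniformly in $D$. The smoothness of $S_v^\pm$ follows from Proposition \ref{prop:smooth} below. $\Box$

\section{Regularity of the free boundary}\label{sec:reg}
\begin{prop}\label{prop:smooth}
Let $u=U_tf$, and suppose that $f=0$ and $u_y\le0$ for $y>R$. Then $S(z,t)=\inf\{y>R:u(z,y,t)=0\}$ is $C^\infty$ near every $(z_0,t_0)\in D\times(0,\infty)$ with $S(z_0,t_0)>R$.
\end{prop}
In this section $c,C$ denote positive constants, and $\asymp$ means equality up to such factors. For $\varepsilon\in[0,1]$ consider
\begin{equation}\label{eq:eps}
u_t=\nabla\cdot(w^{p-2}\nabla u),\qquad w=(\varepsilon^2+|\nabla u|^2)^{1/2}.
\end{equation}
Solutions are smooth where $w>0$. There, their first derivatives in space and time solve
\[
\LL g:=g_t-\nabla\cdot(A\nabla g)=0,\qquad A=w^{p-2}I+(p-2)w^{p-4}\,\nabla u\otimes\nabla u .
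\]

\paragraph{Known tools.} Besides the classical theory of uniformly parabolic equations, we use the following results.

\emph{(A) Approximation} \cite{IJS}. Let $u$ solve \eqref{eq:eps} with $\varepsilon=0$ in a cylinder over a ball, and be continuous in its closure. For $\varepsilon>0$ there is a smooth solution $u^\varepsilon$ with the same parabolic boundary values. As $\varepsilon\to0$, $u^\varepsilon\to u$ and $\nabla u^\varepsilon\to\nabla u$ locally uniformly.

\emph{(B) Harnack inequality for equations of porous medium type} \cite{DGV}. Let $h\ge0$ be a continuous weak solution of $h_t=\nabla\cdot(A\nabla h)$, with $\nabla h^{p/2}\in L^2_{loc}$ and $A\asymp h^{p-2}I$ symmetric and measurable. There are $c,C$, depending only on $n,p$ and the ellipticity constants, such that
\begin{equation}\label{eq:harnack}
h(x,t)\le Ch(x',t+\sigma)\quad\text{if}\quad|x'-x|\le\varrho:=\big(c\,\sigma h(x,t)^{p-2}\big)^{1/2},
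\end{equation}
provided $B_{C\varrho}(x)\times(t-C\sigma,t+C\sigma)$ lies in the domain.

\emph{(C) Linear Schauder estimate} (\cite{DH}; \cite[Section 3]{FP}, applied after a cut-off in time). For points $(z,\eta,t)$ with $\eta\ge0$, let $\|\cdot\|_\theta$ be the H\"older norm of exponent $\theta\in(0,1)$ for the distance
\[
\frac{|z-z'|+|\eta-\eta'|}{\sqrt\eta+\sqrt{\eta'}+\sqrt{|z-z'|}}+\sqrt{|t-t'|}.
\]
On bounded sets it is dominated by the Euclidean H\"older norm. Let $\|g\|_{2+\theta}$ be the sum of these norms of $g$, $g_t$, $\nabla g$ and $\eta\nabla^2g$. Suppose that, in a half-cylinder resting on $\eta=0$, we have $\|g\|_{2+\theta}<\infty$ and
\[
g_t=\eta\,a:\nabla^2g+b\cdot\nabla g+F,
\]
where $\|a\|_\theta+\|b\|_\theta\le C$, $a\ge cI$, and $b_n\ge c$ on $\eta=0$. Then the norm $\|g\|_{2+\theta}$ in a smaller concentric half-cylinder is at most $C'(\|F\|_\theta+\|g\|_\theta)$.

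\paragraph{A maximum principle.} The next lemma carries the positivity of a solution of $\LL h=0$ from the region where $\nabla u$ is not small up to the free boundary. It is modelled on Caffarelli's directional monotonicity argument for the obstacle problem \cite{Ca}. Adding a power of $w$ to a derivative is a Bernstein-type device; compare \cite{IJS,LLYZ}.

\begin{lem}\label{lem:max}
Let $u$ solve \eqref{eq:eps} near $Q=\overline B_\rho(x_0)\times[0,t_1]$, with $u=0$ in $Q$ for small $t$. Let $g$ be the derivative of $u$ along a unit vector of space-time, a spatial one if $\varepsilon=0$. Assume $w+|g|\le\Lambda$ in $Q$, where $\Lambda\ge1$. There are $\mu,C_0>0$, depending only on $n,p,\rho,t_1,\Lambda$, with the following property. If
\[
h\ge0,\ \ \LL h=0\ \text{ in }Q\cap\{w>0\},\qquad h\ge1\ \text{ in }Q\cap\{w\ge\mu\},
\]
then $g\le C_0h+\varepsilon$ at every point $(x_0,t)\in Q$ where $w>0$.
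\end{lem}
\paragraph{Proof.} Let $\gamma=\min\{1,(p-2)/6\}$, $C_0=\Lambda+\Lambda^2$, and
\[
G=g+e^{-t}w^{1+\gamma}-\psi,\qquad\psi=C_0\big(|x-x_0|/\rho\big)^{2/\gamma}.
\]
Consider a point where $G>0$ and $0<w\le1$, and put $Z=1+w^{(p-4)/2}|\nabla^2u|$. As a function of $\nabla u$, $w^{1+\gamma}$ has Hessian at least $\gamma w^{\gamma-1}I$. Since $\LL\nabla u=0$ and $A\ge w^{p-2}I$,
\[
\LL(e^{-t}w^{1+\gamma})\le-e^{-t}\big(w^{1+\gamma}+\gamma w^{p-3+\gamma}|\nabla^2u|^2\big)\le-c\,w^{1+\gamma}Z^2 .
\]
The equation gives $|u_t|\le Cw^{p-2}|\nabla^2u|\le CwZ$, so $G>0$ implies $\psi\le CwZ$. As $|\nabla\psi|+|\nabla^2\psi|\le C\psi^{1-\gamma}$,
\[
|\LL\psi|\le C\big(w^{p-2}+w^{p-3}|\nabla^2u|\big)\psi^{1-\gamma}\le Cw^{p/2-\gamma}Z^2\le Cw^{1+2\gamma}Z^2 .
\]
We can therefore fix $\mu\in(0,1)$ so that $\LL G<0$ wherever $G>0$ and $0<w<\mu$.

Suppose that the supremum of $G-C_0h$ over $Q\cap\{w>0\}$ exceeds $\varepsilon$. It is attained, because for $\varepsilon=0$ we have $G\le2w$ where $w\le1$. Now $G\le\varepsilon$ at $t=0$, $G\le0$ on $|x-x_0|=\rho$, and $G\le C_0\le C_0h$ where $w\ge\mu$. So at the maximum point $G>0$, $w<\mu$, and $\LL G=\LL(G-C_0h)\ge0$. This is a contradiction. Since $\psi(x_0)=0$, the lemma follows. $\Box$

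\paragraph{Proof of Proposition \ref{prop:smooth}.} Let $x_0=(z_0,S(z_0,t_0))$ and $t_1=t_0+1$. Choose $\rho$ with $\overline B_{3\rho}(x_0)\subset D\times(R,\infty)$. In this ball $u$ vanishes for small $t$, by Lemma \ref{lem:slow}, and is Lipschitz in $t$, by \eqref{eq:BC}. We extend it there by zero to $t<0$.

\emph{Step 1: A cone of monotonicity.} Set
\[
h=-u_y,\qquad H=tu_t+\alpha u=t^{1-\alpha}\partial_t(t^\alpha u).
\]
In $\{y>R,\ \nabla u\ne0\}$ both are nonnegative and annihilated by $\LL$, since $\LL u=-(p-2)u_t$. They are in fact positive there. If $h=0$ at some point, follow the ray from it in the direction $e_y$. By the strong maximum principle, $h$ vanishes in a spatial neighbourhood of the ray as long as $\nabla u\neq0$. So $\nabla u$ is a nonzero constant on the whole ray, contradicting Lemma \ref{lem:slow}. If $H=0$ at some point, the same argument backwards in time shows that $t^\alpha\nabla u$ is a nonzero constant there at all earlier times. This again contradicts Lemma \ref{lem:slow}.

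By compactness, $h$ and $H$ have a positive lower bound $c_0(\mu)$ on the part of $\overline B_{2\rho}(x_0)\times[0,t_1]$ where $|\nabla u|\ge\mu/2$. We apply Lemma \ref{lem:max} twice, in cylinders centred at arbitrary points of $B_\rho(x_0)$.

First take $\varepsilon=0$ and the function $H/c_0$. This gives $|\nabla u|\le CH$.

Next take the approximations $u^\varepsilon$ of (A) in $B_{3\rho}(x_0)\times(-1,t_1+1)$. They vanish for small $t$. Comparison with their time translates bounds $|u^\varepsilon_t|$ by the Lipschitz constant of $u$ in time, so $\Lambda$ can be taken independent of $\varepsilon$. Let $\delta_\varepsilon\to0$ be the maximum of $|\nabla u^\varepsilon-\nabla u|$ on $\overline B_{2\rho}(x_0)\times[0,t_1]$. For small $\varepsilon$ the function $(\delta_\varepsilon-u_y^\varepsilon)/c_0\ge h/c_0$ is admissible in the lemma. Letting $\varepsilon\to0$, we conclude that for some $M\ge1$
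\begin{equation}\label{eq:cone}
|\nabla u|+|u_t|\le Mh\quad\text{a.e. in }B_\rho(x_0)\times(0,t_1).
\end{equation}

Thus $u$ is non-increasing along a space-time cone of directions around $e_y$. By $|\nabla u|\le CH$, the function $t^\alpha u$ is non-decreasing along $e_y+Me_t$ if $M$ is large. After enlarging $M$, these two facts show that $S$ is Lipschitz near $(z_0,t_0)$, with
\begin{equation}\label{eq:lip}
|\nabla S|\le M,\qquad 1/M\le S_t\le M .
\end{equation}

\emph{Step 2: Non-degeneracy.} Let $d=S(z,t)-y$. We claim that, near $(x_0,t_0)$ and for $d>0$,
\begin{equation}\label{eq:nondeg}
|\nabla u|\asymp h\asymp d^\alpha,\qquad\text{and hence}\qquad u\asymp d^m .
\end{equation}
The field $|\nabla u|^{(p-2)/2}\nabla u$ has spatial derivatives in $L^2_{loc}$, see \cite[Chapter VIII]{DB}. Both $h^{p/2}$ and $|\nabla u|^{p-2}\nabla u$ are locally Lipschitz functions of it. So the equation can be differentiated in $y$, and by \eqref{eq:cone} the function $h$ satisfies the hypotheses of (B).

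By \eqref{eq:lip}, $h$ vanishes at $(x+(1+M)de_y,t+d)$. Hence \eqref{eq:harnack} with $\sigma=d$ gives $h(x,t)^{p-2}\le Cd$.

For the lower bound, let $x'=x+\frac d2e_y$ and $B=B_{d/(2M)}(x')$, and consider times $t'\in[t-Md,t]$. By \eqref{eq:cone}, $u(\cdot,t')\le u(x,t')$ in $B$. By \eqref{eq:lip}, $u(x,t-Md)=0$. For a suitable $\kappa=\kappa(n,p)>0$, the function
\[
\kappa\,|\cdot-x'|^{p\alpha}(t+d-t')^{-\alpha}
\]
is a solution. It vanishes at $x'$ and is at least $cd^m$ on $\partial B$. Since $u(x',t)>0$, comparison forces $u(x,t')\ge cd^m$ for some $t'$. Integrating $|u_t|\le Mh$, we find $t''\in[t-Md,t]$ with $h(x,t'')\ge cd^{\alpha}$. Then \eqref{eq:harnack} gives $h(x,t)\ge cd^\alpha$.

\emph{Step 3: H\"older continuity of the slopes.} Let $q$ be one of the bounded ratios $u_{z_i}/h$, $u_t/h$, defined in $\{u>0\}$. Move a free boundary point near $(x_0,t_0)$ to the origin and replace $u$ by $r^{-m}u(rx,rt)$, with $r$ small. This preserves the equation and \eqref{eq:cone}--\eqref{eq:nondeg}. Put $\mathcal C_K=B_K\times(-K,K)$, where $K$ is a large constant depending on $M$. Let $q_-$ and $q_+$ be the infimum and supremum of $q$ in $\mathcal C_K$, and let $\omega=q_+-q_-$.

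The functions $(q-q_-)h$ and $(q_+-q)h$ are linear combinations of first derivatives of $u$, so $\LL$ annihilates them. They are nonnegative, with sum $\omega h$. Let $t_*=2M(M+1)+1$. One of them, say $\tilde h$, is at least $c\,\omega$ at the point $X_*$ with coordinates $(z,d,t)=(0,1,-t_*-1)$.

By \eqref{eq:lip}, $u=0$ in $\overline B_2$ for $t$ near $-t_*$. So Lemma \ref{lem:max} applies, with $\varepsilon=0$ and $g=-u_y$, in the cylinders $\overline B_1(x)\times[-t_*,1]$, $x\in B_1$. Its constants are independent of $r$ and of the chosen free boundary point. At points of these cylinders where $|\nabla u|\ge\mu$, \eqref{eq:nondeg} gives $d\ge c$. Join $X_*$ to such a point by a segment in the coordinates $(z,d,t)$. Time increases by at least $1$ along it, and $\LL$ is uniformly parabolic in a neighbourhood of it of fixed size. Moser's Harnack inequality gives $\tilde h\ge c\,\omega$ at the endpoint. The lemma now yields $\tilde h\ge c\,\omega h$ in $\mathcal C_1\cap\{u>0\}$.

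So the oscillation of $q$ in $\mathcal C_1$ is at most $(1-c)\omega$. By iteration, in the original variables, $q$ oscillates by at most $Cr^\beta$ within distance $r$ of a free boundary point, for some $\beta\in(0,1)$. Given a point $X$ with $d>0$, rescale with $r=d$. The equation is then uniformly parabolic near $X$, and interior estimates for $u$ and for $(q-q(X))h$ give
\begin{equation}\label{eq:int}
|\partial^ju|\le C_jd^{m-j},\qquad|\partial q|\le Cd^{\beta-1}.
\end{equation}
Here $\partial$ stands for any derivative in space or time.

\emph{Step 4: The hodograph transform.} The pressure $P=mu^{1/m}$ satisfies $P_t=\frac1mP\Delta_pP+|\nabla P|^p$. By \eqref{eq:nondeg}, $P\asymp d$ and $-P_y\asymp1$. For small $\eta>0$ define $Y(z,\eta,t)$ by $P(z,Y,t)=\eta$. It extends continuously to $\eta=0$ with $Y(z,0,t)=S(z,t)$. We have $-Y_\eta\asymp1$, and $Y_{z_i}$, $Y_t$ are the ratios $q$. So \eqref{eq:int} gives
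\begin{equation}\label{eq:Yest}
|\partial^jY|\le C_j\eta^{1-j}\ \ (j\ge1),\qquad|\partial Y_{z_i}|+|\partial Y_t|\le C\eta^{\beta-1}.
\end{equation}
With $J=\partial(z,\eta)/\partial(z,y)$, implicit differentiation gives
\[
|Y_\eta|P_t=Y_t,\qquad|Y_\eta|\nabla P=(\nabla_zY,-1),\qquad|Y_\eta|\nabla^2P=J^T\,\nabla^2Y\,J .
\]
Therefore
\begin{equation}\label{eq:Y}
Y_t=\eta\,a(\nabla Y):\nabla^2Y+b(\nabla Y),\qquad b=(1+|\nabla_zY|^2)^{p/2}|Y_\eta|^{1-p}.
\end{equation}
On $\{Y_\eta<0\}$ the matrix $a$ is smooth and positive definite, and $b_n:=\partial b/\partial Y_\eta>0$.

It remains to improve the bound on $Y_{\eta\eta}$. Let $E=b(\nabla Y)-Y_t$. By \eqref{eq:Yest} and \eqref{eq:Y},
\[
E=-a_{nn}\,\eta Y_{\eta\eta}+O(\eta^\beta),\qquad\eta E_\eta=b_n\,\eta Y_{\eta\eta}+O(\eta^\beta).
\]
Thus $\eta E_\eta+(b_n/a_{nn})E=O(\eta^\beta)$. If $\lambda>0$ is a lower bound for $b_n/a_{nn}$, then $\partial_\eta(\eta^\lambda|E|)\le C\eta^{\lambda+\beta-1}$ a.e. As $E$ is bounded, integration from $0$ gives $|E|\le C\eta^\beta$. Hence $|\partial^2Y|\le C\eta^{\beta-1}$ for all second derivatives.

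Consequently $\partial Y$ is H\"older continuous up to $\eta=0$. So is $\eta\nabla^2Y$, with exponent $\theta=\beta/(1+\beta)$, because it is $O(\eta^\beta)$ and its derivatives are $O(1/\eta)$. In particular $\|Y\|_{2+\theta}<\infty$.

\emph{Step 5: Higher derivatives.} The right-hand side of \eqref{eq:Y} is a smooth function of $(\eta\nabla^2Y,\nabla Y)$. A difference quotient of $Y$ in $z$ or $t$ therefore solves an equation as in (C), with $F=0$ and with coefficients that are averages of the first derivatives of this function. The quotient and the coefficients are bounded in $\|\cdot\|_\theta$, uniformly in the increment. On $\eta=0$ we have $\eta\nabla^2Y=0$, so the normal drift there is an average of $b_n\ge c$. By (C), $Y_{z_i}$ and $Y_t$ have finite norm $\|\cdot\|_{2+\theta}$ near $(z_0,0,t_0)$.

Suppose that this holds for all derivatives in $(z,t)$ of order at most $j$, where $j\ge1$. One of order $j$ solves the linearization of \eqref{eq:Y}. The coefficients and the source are smooth functions of $(\eta\nabla^2g,\nabla g)$, where $g$ ranges over such derivatives of order at most $j-1$. Their difference quotients in $(z,t)$ are thus bounded in $\|\cdot\|_\theta$, and (C) gives the assertion for $j+1$. The argument applies at every nearby point of $\eta=0$, so $S=Y(\cdot,0,\cdot)$ is $C^\infty$. $\Box$

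\section{Comments and open problems}\label{sec:com}
\paragraph{Waves that are not finite.} Uniqueness of the speed fails without finiteness. Given $c>0$, put $\lambda=\alpha/c$, $f_K=\min\{K\Phi,e^{-\lambda y}\}$ and $\varphi_c=\lim_{K\to\infty}U_1f_K$. By \eqref{eq:scale}, $\lim_K t^\alpha U_tf_K=\varphi_c(z,y-c\ln t)$. So $\varphi_c$ is a non-increasing profile of speed $c$, and it tends to $\Phi$ at $-\infty$ by Lemma \ref{lem:conv}.

Let $F(\xi)=(1+\|\Phi\|_\infty)(e^{-\lambda\xi}+e^{-(p-1)\lambda\xi})$. For $\xi\ge0$,
\[
(|F'|^{p-2}F')'+cF'+\alpha F\le(C\lambda^p-1)\,e^{-(p-1)\lambda\xi}.
\]
Hence, for large $c$, $\overline F=\min\{\Phi,F\}$ is the profile of a supersolution of speed $c$. Since $f_K\le K\overline F(z,y+\lambda^{-1}\ln K)$, comparison and \eqref{eq:scale} give $\varphi_c\le F$. Thus every large speed carries a wave joining $\Phi$ to $0$.

\paragraph{The free boundary at the wall.} Proposition \ref{prop:smooth} applies to the datum $\varphi$, so the free boundary of the finite wave is smooth in $\Omega$ too. Our constants depend on the distance to $\partial\Omega$. The question raised in \cite{AV}, of how the free boundary meets the wall, is not addressed here.

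\end{document}
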